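\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Topological flat band with any three-dimensional winding number\\ in a six-beam superradiance lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An M-type scheme with atomic multiplets is used to build three-dimensional superradiance lattices whose dark states form an isolated, exactly flat band. We determine how many coupling beams of one wavelength are needed for this band to carry a three-dimensional winding number $\nu$. With five or fewer beams $\nu$ vanishes, however many atomic levels take part. Three counterpropagating pairs realize every integer $\nu$ if the multiplets are large enough, while all other six-beam geometries allow only even $\nu$. Doublets already give a transition between $\nu=0$ and $\nu=2$ with six beams, and every even $\nu$ with eight. The band edges do not determine $\nu$, but finitely many orders of the superradiant response do.
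\end{abstract}

\maketitle

\section{Introduction}

In a flat band the kinetic energy is quenched, and the physics is governed by interactions and by the geometry of the Bloch states \cite{leykam}. Bands with a large topological number are of special interest, because they support phases that a Landau level does not \cite{trescher,yang,liu}. Exact flatness, a gap and finite-range hopping are, however, hard to combine with topology in more than one dimension \cite{chen,dubail,read}. Recent exactly flat bands with stable invariants give up the gap \cite{song}. Isolated flat bands with an integer index are known in three-dimensional (3D) two- and three-band models \cite{neupert,duan14,dutta}, where the index is tied to the small number of orbitals. Superradiance lattices \cite{wang15,chen18}, which are momentum-space lattices of timed Dicke states, have been used to observe flat-band localization \cite{he}, Zak phases \cite{mao} and the Haldane transition \cite{haldane}. The work closest to ours is that of Li \emph{et al.} \cite{li}, who obtained a one-dimensional (1D) flat band with winding number 2 from a five-level M-type scheme and two coupling beams. Going further meets a restriction specific to this platform. The hoppings are generated by wave vectors of equal length, and an experiment has only a few of them.

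Here we extend the scheme of Ref.~\cite{li} from a single nonzero value of the 1D winding number to every value of the 3D winding number \cite{schnyder}, and we find the smallest beam configuration that achieves this. The key observation is that the chiral symmetry of the flat band is a quadratic condition on the Rabi frequencies, whose interference terms can cancel only among beams that form a rectangle. Five beams contain too few rectangles, and three counterpropagating pairs contain enough. For the latter fact we adapt to band theory the gauging construction that lowers the weight of operators in quantum codes \cite{hastings,williamson}.

\section{Effective model}

We keep the states $|g\rangle$ and $|f\rangle$ and the weak probe and signal fields of Ref.~\cite{li}. The other three states become degenerate multiplets: $n$ long-lived states $|e_\alpha\rangle$, $n$ long-lived states $|m_\alpha\rangle$, and any number $n_d$ of excited states $|d_\beta\rangle$. They are coupled by $N$ beams with distinct wave vectors $\bk_a$ of a common length $k$. The Rabi frequencies form the $n_d\times2n$ matrix
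\begin{equation}\label{V}
V(\br)=\big(A(\br),\,B(\br)\big)=\sum_{a=1}^{N}V_a\,e^{i\bk_a\cdot\br},
\end{equation}
where $A$ describes the $e$--$d$ transitions and $B$ the $m$--$d$ transitions. As in Ref.~\cite{li}, the Rabi frequency of each beam on each transition is a free parameter, and atomic motion is neglected. Eliminating the excited states at a large detuning $\Delta>0$ gives, for an atom at $\br$ ($\hbar=1$),
\begin{equation}\label{H}
H_s(\br)=V^\dagger(\br)V(\br)/\Delta .
\end{equation}

We assume that the differences $\bk_a-\bk_b$ generate a 3D lattice $\Lambda$. The timed Dicke states of $e_\alpha$ and $m_\alpha$ with momenta $\bk_p-\bk_s+\bG$, $\bG\in\Lambda$, are then the sites of a tight-binding model. Here $\bk_p$ and $\bk_s$ are the probe and signal wave vectors. Each pair of beams contributes a hopping matrix $V_a^\dagger V_b/\Delta$ over the vector $\bk_b-\bk_a$. Equation~\eqref{H} is the Bloch Hamiltonian, and the Brillouin zone $T$ is the primitive real-space cell dual to $\Lambda$.

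The dark states, $V\psi=0$, form an exactly flat band at zero energy. Let $P(\br)$ be their projector and $J=\mathrm{diag}(1_n,-1_n)$. A winding number is defined when $P$ has the chiral symmetry $JPJ=1-P$. This says that $J$ maps the bright space $L=\operatorname{im}V^\dagger$ onto its orthogonal complement, that is,
\begin{equation}\label{bal}
\operatorname{rank}V=n,\qquad VJV^\dagger=AA^\dagger-BB^\dagger=0
\end{equation}
for all $\br$. We call such a scheme \emph{balanced}. Since the rank is constant and $T$ is compact, its flat band is isolated. As in Ref.~\cite{li}, the symmetry belongs to the projector and not to the spectrum.

Equation~\eqref{bal} implies that $A$ has rank $n$ and that $B=AU$, with the smooth unitary matrix $U=(A^\dagger A)^{-1}A^\dagger B$. The projector and its winding number are
\begin{equation}\label{nu}
P=\frac12\begin{pmatrix}1&-U\\-U^\dagger&1\end{pmatrix},\quad
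\nu=\frac{1}{24\pi^2}\int_T\tr(U^{-1}dU)^3 .
\end{equation}
The integer $\nu[U]$ is a homotopy invariant of invertible matrix functions, additive under products and direct sums. It vanishes for scalar functions and for functions of at most two coordinates. In particular, coplanar wave vectors give no 3D winding.

The model of Ref.~\cite{li} is the case $n=1$, $N=2$, where Eq.~\eqref{bal} is its condition $h_z=0$. Its 1D winding numbers 0 and 2 become $-1$ and $1$ if the $m$ sites are relabeled by one cell. Such a relabeling multiplies $U$ by a scalar phase, so it does not affect $\nu$.

Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For balanced schemes with any numbers of levels:}

\emph{(i) If $N\le5$, then $\nu=0$.}

\emph{(ii) If $N=6$ and the beams are not three counterpropagating pairs, then $\nu$ is even.}

\emph{(iii) Any three noncoplanar pairs $\pm\bk_1,\pm\bk_2,\pm\bk_3$ realize every integer $\nu$. One can take $n=|\nu|$ for even $\nu\neq0$ and $n=|\nu|+601$ for odd $\nu$.}
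\medskip

Parts (i) and (ii) are proved in Appendices~\ref{appA} and \ref{appB}. Selection rules only restrict the $V_a$, so they cannot weaken these two statements. We now prove part (iii).

Take $\bk_1,\bk_2,\bk_3$ right-handed and put $\theta_j=\bk_j\cdot\br$. The lattice $\Lambda$ consists of the vectors $\sum_js_j\bk_j$ with integer $s_j$ and even $s_1+s_2+s_3$, so the cube $0\le\theta_j<2\pi$ covers $T$ twice. For a real four-vector $x$ define
\begin{equation}
q(x)=x_0+i\sum_{j=1}^3x_j\sigma_j,\qquad qq^\dagger=q^\dagger q=|x|^2 .
\end{equation}
If $x$ vanishes nowhere on a three-torus, the winding number of $q(x)$ is the degree of $x/|x|$. Counting the preimages of the two poles gives
\begin{equation}\label{deg}
\deg x=\frac12\sum_{x_1=x_2=x_3=0}\sgn(x_0)\,\sgn\det(\partial_lx_j),
\end{equation}
provided these $3\times3$ Jacobians are nonzero.

For even $\nu$ we use doublets, $n=n_d=2$, which is the smallest size that allows $\nu\ne0$. Let $A=\Omega q(x)$ and $B=\Omega q(x)^\dagger$, with
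\begin{equation}\label{x}
x_0=\cos\theta_1+\cos\theta_2+\eta\cos\theta_3,\qquad x_j=\sin\theta_j .
\end{equation}
Only the six beams $\pm\bk_j$ appear, $AA^\dagger=BB^\dagger$, and
\begin{equation}\label{H4}
H_s=\frac{\Omega^2}{\Delta}\begin{pmatrix}|x|^2&q^{\dagger2}\\ q^2&|x|^2\end{pmatrix}.
\end{equation}
The off-diagonal block is the square of a quaternion, where that of Ref.~\cite{li} is the square of a complex number. Quaternion powers were used to raise the winding number of dispersive bands in Ref.~\cite{duan15}.

The two doubly degenerate bands are $E_-=0$ and $E_+=2\Omega^2|x|^2/\Delta$. They touch only for $\eta=0,\pm2$. Since $U=q^{-1}q^\dagger$ winds $-2\deg x$ times on the cube, $\nu=-\deg x$, and Eq.~\eqref{deg} yields
\begin{equation}\label{phase}
\nu=2\sgn\eta-\sgn(\eta+2)-\sgn(\eta-2).
\end{equation}
Lowering $\eta$ through 2 thus drives a transition from $\nu=0$ to $\nu=2$, and $\nu=-2$ for $-2<\eta<0$. At $\eta=1$ we have $|x|^2=3+2\sum_{j<l}\cos\theta_j\cos\theta_l$, which ranges from 1 to 9, so the gap is $2\Omega^2/\Delta$. The flatness survives any error in the Rabi frequencies, because a $2\times4$ matrix always has two null vectors. Direct sums of this model give every even $\nu\neq0$ with $n=|\nu|$.

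One more pair of beams gives every even $\nu$ without leaving the doublets. For a positive integer $w$ choose $\bk_2=k\hat{\mathbf y}$, $\bk_3=k\hat{\mathbf z}$ and
\begin{equation}
\bk_{1,4}=k\Big(\sqrt{1-\tfrac{1}{2w^2}},\ \mp\tfrac{1}{2w},\ \pm\tfrac{1}{2w}\Big).
\end{equation}
Set $\eta=1$ and add $\epsilon\cos(\bk_4\cdot\br)$ to $x_0$, with $0<\epsilon<1$. The new vector $\bk_4-\bk_1=(\bk_2-\bk_3)/w$ joins $w$ copies of the lattice into one and enlarges $T$ by the factor $w$. The gap stays at least $2(1-\epsilon)^2\Omega^2/\Delta$ as $\epsilon$ is switched on, so $\nu=2w$. Exchanging $A$ and $B$ reverses the sign.

For odd $\nu$ we need two vector fields of equal length whose degrees have opposite parity. The angles $\phi_1=\theta_2+\theta_3$, $\phi_2=\theta_1+\theta_3$ and $\phi_3=\theta_1+\theta_2$ are coordinates on $T$. With $C_j=1+\cos\phi_j$ define
\begin{equation}\label{XY}
\begin{aligned}
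X_0&=\sum_j(1-\cos\phi_j),& X_j&=\sin\phi_j,\\
Y_0&=C_1C_2C_3,& Y_j&=-\sin\phi_j\prod_{l\ne j}C_l .
\end{aligned}
\end{equation}
The identity $(1-\cos\phi_j)C_j=\sin^2\phi_j$ gives $X\cdot Y=0$. The vector $X$ vanishes only at $\phi=0$, where $Y\neq0$. Hence $|X+Y|=|X-Y|>0$, and
\begin{equation}\label{seed}
A=\Omega\,q(X-Y),\qquad B=\Omega\,q(X+Y)
\end{equation}
satisfy Eq.~\eqref{bal}. Since $X_0+Y_0>0$ everywhere, $\deg(X+Y)=0$. The last three components of $X-Y$ vanish at the eight points $\phi_j\in\{0,\pi\}$, with Jacobian sign $\prod_j\cos\phi_j$. Among these points $X_0-Y_0$ is negative only at the origin. Thus $\deg(X-Y)=-1$, and $\nu=\nu[B]-\nu[A]=1$.

The Fourier components of Eq.~\eqref{seed} do not lie on a sphere. They do lie in the box $|s_j|\le2$ of the cubic lattice, which has 300 edges. Appendix~\ref{appC} converts any such model into a balanced scheme with the six beams $\pm\bk_j$ and the same $\nu$. In this case it gives $n=2(1+300)=602$. Adding copies of Eq.~\eqref{H4}, and exchanging $A$ and $B$ if necessary, gives every odd $\nu$ and completes the proof.

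The flat band is spanned by the compactly supported columns of $JV^\dagger$, so a comment on the no-go theorems is needed. It is a trivial vector bundle, with the global frame $(1,-U^\dagger)^{T}$, as Refs.~\cite{chen,dubail} require. Reference~\cite{read} is usually summarized as excluding strong invariants for such bands in the chiral classes too. Equation~\eqref{H4} shows that this summary needs a qualification. As we read it, the argument there describes the chiral structure by an automorphism over the ring of Laurent polynomials, whereas our $U$ is only a ratio of such polynomials. None of our proofs uses these theorems.

\section{Superradiance spectra}

Reference~\cite{li} locates the transition from the band edges in the emission spectrum. The band edges cannot give the value of $\nu$, since replacing $B$ by $A$ leaves $VV^\dagger$, and hence every band energy, unchanged while making $\nu=0$. The invariant is instead contained in the response that converts $m$ excitations into $e$ excitations.

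Let the probe and a signal field drive $|g\rangle\to|f\rangle\to|m_{\alpha'}\rangle$ with two-photon detuning $\Delta_{ps}$, and let the coherences decay at a rate $\gamma>0$. To lowest order in these fields, the steady amplitude of $|e_\alpha\rangle$ is proportional to $e^{i(\bk_p-\bk_s)\cdot\br}[\mathcal G_{em}]_{\alpha\alpha'}$. Here $\mathcal G_{em}$ is the upper right block of $\mathcal G=(\omega-H_s)^{-1}$, and $\omega=\Delta_{ps}+i\gamma$. A copropagating signal field on the $e_\alpha$--$f$ transition turns the Fourier component $\bG$ of this amplitude into superradiant emission along $\bk_p+\bG$, provided $|\bk_p+\bG|=|\bk_p|$. In an optically thin sample, heterodyne detection gives its modulus and phase.

Write $H_s=ZSZ^\dagger$, where $Z^\dagger=(1,U)$ and $S=A^\dagger A/\Delta$ is positive definite. Since $Z^\dagger Z=2$, we have $\mathcal G=P/\omega+\frac12Z(\omega-2S)^{-1}Z^\dagger$, and therefore
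\begin{equation}\label{Gem}
\mathcal G_{em}(\omega,\br)=\frac{S(\br)}{\omega\,[\omega-2S(\br)]}\,U(\br).
\end{equation}
The prefactor stays invertible when $S$ is deformed linearly to a positive constant. Hence
\begin{equation}
\nu[\mathcal G_{em}]=\nu
\end{equation}
at every detuning and every linewidth.

Finitely many emission orders are enough to find this integer. At large detuning, $\omega^2\mathcal G_{em}=A^\dagger B/\Delta+O(1/|\omega|)$ uniformly in $\br$. The leading term equals $SU$, so it is invertible with winding number $\nu$, and it contains only the orders $\bG=\bk_b-\bk_a$. For large enough $|\omega|$, the Fourier series of $\mathcal G_{em}$ truncated to these orders therefore has winding number exactly $\nu$. Three counterpropagating pairs have 19 such orders. All obey $|\bG|\le2k$, so each can be phase matched by a choice of probe direction when $|\bk_p|\ge k$.

\section{Conclusion}

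We have shown that six coupling beams of one wavelength are necessary and sufficient for the isolated flat band of a balanced M-type superradiance lattice to carry any prescribed nonzero 3D winding number. Three counterpropagating pairs are the only six-beam geometry that gives all integers, and the winding number can be read from the superradiant response. The doublet model needs four long-lived and two excited states besides $|g\rangle$ and $|f\rangle$, with separate control of its transitions. Our six-beam scheme for odd $\nu$ uses far more levels than an experiment could address and is only a proof of existence. The least multiplet size for odd $\nu$ remains open.

\appendix

\section{Five or fewer beams}\label{appA}

We use the indefinite form $[u,v]=u^\dagger Jv$. A subspace of $\mathbb C^{2n}$ is \emph{Lagrangian} if it has dimension $n$ and the form vanishes on it. It then equals its own $J$-orthogonal complement and has the form $\{(u,U^\dagger u)\}$ for a unique unitary $U$. Equation~\eqref{bal} says that $L(\br)$ is Lagrangian, and we write $\nu[L]=\nu[U]$.

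Suppose that a matrix $R$ preserves the form and depends on $\br$ only through one phase $e^{i\bG\cdot\br}$, $\bG\in\Lambda$. Then
\begin{equation}\label{R}
\nu[RL]=\nu[L].
\end{equation}
Indeed, the polar decomposition deforms $R$ within $U(n,n)$ to a unitary $\mathrm{diag}(R_1,R_2)$ that depends on the same phase. This sends $U$ to $R_1UR_2^\dagger$, and $\nu[R_1]=\nu[R_2]=0$.

Now let $\bk_a-\bk_b=\bk_{a'}-\bk_{b'}\ne0$ for two different ordered pairs. No point of a sphere is the midpoint of two others, so the four beams are distinct. They form a parallelogram inscribed in a circle, which is a rectangle.

\emph{A beam that lies in no rectangle can be removed without changing $\nu$.} Let $a$ be such a beam. The Fourier components of $VJV^\dagger=0$ give $V_aJV_b^\dagger=0$ for all $b\neq a$. Split $\operatorname{im}V_a^\dagger=W_0\oplus W_1$, where $W_0$ is the null space of the form restricted to $\operatorname{im}V_a^\dagger$. The form is nondegenerate on $W_1$; let $\Pi$ be the $J$-orthogonal projection onto $W_1$. The space $W_0$ is $J$-orthogonal to $\operatorname{im}V_b^\dagger$ for every $b$, including $b=a$. It is therefore $J$-orthogonal to $L(\br)$, and so $W_0\subset L(\br)$ for all $\br$.

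Choose another beam $c$ and set
\begin{equation}
R=1+\big(e^{i(\bk_a-\bk_c)\cdot\br}-1\big)\Pi .
\end{equation}
This preserves the form, and it fixes $W_0$ and $\operatorname{im}V_b^\dagger$ for $b\ne a$. Since $(1-\Pi)V_a^\dagger$ takes values in $W_0$, the Lagrangian $RL$ is spanned by $e^{-i\bk_c\cdot\br}W_0$ and the columns of
\begin{equation}
e^{-i\bk_c\cdot\br}\,\Pi V_a^\dagger+\sum_{b\neq a}e^{-i\bk_b\cdot\br}V_b^\dagger .
\end{equation}
It is the bright space of a balanced scheme without beam $a$. By Eq.~\eqref{R} it has the same $\nu$ on the original torus $T$, which we keep fixed.

If the beams contain at most one rectangle, repeated removal leaves a single beam or four coplanar ones, and $\nu=0$. Three vertices of a rectangle determine the fourth, so two different rectangles share at most two beams and need at least six. This proves part (i).

\section{Other six-beam geometries}\label{appB}

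Let $N=6$ and $\nu\neq0$. By Appendix~\ref{appA}, the beams form two rectangles that share exactly two beams. If the shared pair is a diagonal of both, the beams are the ends of three chords with a common midpoint. The position vector of this midpoint is orthogonal to all three chords. The chords span space, so the midpoint is the origin, and the beams are counterpropagating pairs.

Otherwise the shared pair is a side of at least one rectangle. After division of $V$ by a common phase, the six plane waves are
\begin{equation}\label{six}
1,\quad z_3,\quad z_1,\quad z_1z_3,\quad z_2,\quad z_2^{\pm1}z_3 .
\end{equation}
The sign is $+$ if the pair is a side of the second rectangle and $-$ if it is a diagonal. The three wave vectors of the $z_j=e^{i\varphi_j}$ generate $\Lambda$, so the $\varphi_j$ are coordinates on $T$. Their orientation does not affect the parity of $\nu$.

Replace $z_1,z_2$ by arbitrary $M\times M$ unitary matrices $\hat z_1,\hat z_2$, which need not commute. This turns the monomials \eqref{six} into matrices $\hat\chi_a$, and $V$ into
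\begin{equation}
\hat V(z_3)=(\hat A,\hat B)=\sum_aV_a\otimes\hat\chi_a .
\end{equation}
Up to a power of $z_3$, each $\hat\chi_a\hat\chi_b^\dagger$ is one of $\hat z_2^l$, $\hat z_1\hat z_2^l$ and $\hat z_2^l\hat z_1^\dagger$. It therefore depends only on $\bk_a-\bk_b$, and $\hat A\hat A^\dagger=\hat B\hat B^\dagger$ still holds. Whenever $\hat A$ has rank $nM$ on the whole circle $|z_3|=1$, we have $\hat B=\hat A\hat U$ with $\hat U$ unitary. Let $w(\hat z_1,\hat z_2)$ be the 1D winding number of $\det\hat U$. In particular $w(1,1)=Mw_0$, where $w_0$ is the winding number of $\det U$ along $\varphi_3$.

\emph{The parity of $w$ is the same wherever $w$ is defined.} Join $(1,1)$ to $(\hat z_1,\hat z_2)$ by $(e^{i\tau h_1},e^{i\tau h_2})$, $0\le\tau\le1$, with Hermitian $h_j$. Choose $nM$ rows for which the minor $D_A(\tau,z_3)$ of $\hat A$ is not identically zero, and let $D_B$ be the same minor of $\hat B$. Both are Laurent polynomials in $z_3$ with coefficients analytic in $\tau$. By Euclid's algorithm over the meromorphic functions of $\tau$, the reduced fraction $D_B/D_A$ has the same degree in $z_3$ for all $\tau$ outside a discrete set.

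For such $\tau$ near 0 or 1 the rank is full, this fraction equals $\det\hat U$, and its winding number is that of the nearby endpoint. A rational function of unit modulus on the circle is a ratio of coprime finite Blaschke products, of degrees $d_+$ and $d_-$. Its degree $d_++d_-$ and its winding number $d_+-d_-$ have the same parity. The claim follows.

\emph{A small magnetic flux changes $w$ by $\nu$.} This is a St\v{r}eda formula for odd dimensions (compare Ref.~\cite{prodan}), and we derive the version we need. Take the clock and shift matrices, $\hat z_1\hat z_2=e^{i\kappa}\hat z_2\hat z_1$ with $\kappa=2\pi/M$. For a smooth matrix function $f=\sum f_{jl}(z_3)z_1^jz_2^l$ define
\begin{equation}
\Op f=\sum_{jl}f_{jl}\otimes e^{-i\kappa jl/2}\,\hat z_1^j\hat z_2^l .
\end{equation}
Then $\hat V=\Op V$ and $\Op f\Op f'=\Op(f\star f')$, where the product $\star$ weights the term $f_{jl}f'_{j'l'}$ by $e^{i\kappa(jl'-lj')/2}$. Thus
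\begin{equation}
f\star f'=ff'-\tfrac{i\kappa}{2}(\partial_1f\,\partial_2f'-\partial_2f\,\partial_1f')+O(\kappa^2).
\end{equation}
The error is bounded in the summed norm of the Fourier coefficients, and hence in operator norm. With $\langle\cdot\rangle$ the mean over $\varphi_1$ and $\varphi_2$, we also have $\langle f\star f'\rangle=\langle ff'\rangle$. The trace of $\Op f$ is $M\langle\tr f\rangle$, up to terms smaller than any power of $1/M$.

Let $A^+=(A^\dagger A)^{-1}A^\dagger$. Since $(\Op A^+)\hat A=1+O(\kappa)$, the matrix $\hat A$ has full rank for large $M$. Multiplying $\hat B=\hat A\hat U$ by $\Op A^+$ gives $\hat U=\Op U+O(\kappa)$, so $w$ is the winding number of $\det\Op U$. With $u_j=U^{-1}\partial_jU$,
\begin{equation}
(\Op U)^{-1}=\Op\big[U^{-1}-\tfrac{i\kappa}{2}(u_1u_2-u_2u_1)U^{-1}\big]
\end{equation}
up to $O(\kappa^2)$. Therefore
\begin{equation}
\begin{aligned}
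w&=\frac{1}{2\pi i}\oint d\varphi_3\,\operatorname{Tr}\big[(\Op U)^{-1}\Op\partial_3U\big]\\
&=Mw_0-\frac{1}{8\pi^2}\int d^3\varphi\,\tr\big[(u_1u_2-u_2u_1)u_3\big]+O(\kappa)\\
&=Mw_0-\nu+O(\kappa).
\end{aligned}
\end{equation}
As $w$, $w_0$ and $\nu$ are integers, $w=Mw_0-\nu$ for large $M$. Since $w$ has the parity of $w(1,1)=Mw_0$, the number $\nu$ is even. This proves part (ii).

\section{Reduction to six beams}\label{appC}

Identify $\sum_js_j\bk_j$ with the site $s\in\mathbb Z^3$, so that $\Lambda$ is the set of even sites. A finitely supported state $v=\sum_sv_s$ on $\Lambda$ has the Bloch vector $v(\br)=\sum_sv_se^{is\cdot\theta}$. Two Bloch vectors are $J$-orthogonal at every $\br$ exactly when all $\Lambda$ translates of the two states are $J$-orthogonal.

Call $v$ \emph{local} if it is supported on the six neighbors of one odd site $s_0$. Then $e^{is_0\cdot\theta}v(\br)^\dagger$ contains only the waves $e^{\pm i\theta_j}$ and is an allowed row of $V$. A Lagrangian family spanned by finitely many local states is therefore the bright space of a balanced six-beam scheme, with one excited state for each of them.

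\medskip\noindent\textbf{Lemma.} \emph{Let the states $v^1,\dots,v^n$ on $\Lambda$ be supported in a rectangular box $\mathcal B\subset\mathbb Z^3$ with $N_\ell$ edges. Suppose that their Bloch vectors are a basis of a Lagrangian $L(\br)\subset\mathbb C^{2n}$ at every $\br$. Then some Lagrangian family of dimension $n(1+N_\ell)$ is spanned by finitely many local states and has winding number $\nu[L]$.}
\medskip

For Eq.~\eqref{seed} the $v^\alpha$ are the two columns of $V^\dagger$. The idea of using Gauss-law and plaquette generators on an auxiliary graph comes from Ref.~\cite{williamson}. Here the indefinite form takes the place of the commutation relations, and all translates are treated at once.

\emph{Auxiliary orbitals.} Label the translates of the $v^\alpha$ by $\mu=(\alpha,t)$, $t\in\Lambda$, and let $\mathcal B_\mu=\mathcal B+t$. Orient all edges along the positive axes. Let $\partial_{s\ell}$ be $1$ if $s$ is the head of the edge $\ell$, $-1$ if it is the tail, and $0$ otherwise. For each $\mu$ and each edge $\ell$ of $\mathcal B_\mu$, add one $e$ and one $m$ orbital at the even end of $\ell$. Let $E^\mu_\ell$ and $F^\mu_\ell$ be their normalized sum and difference, so that $[E,E]=[F,F]=0$ and $[E^\mu_\ell,F^\mu_\ell]=1$. Every even site now carries $n(1+N_\ell)$ orbitals of each kind.

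\emph{Local states.} The numbers $\rho^{\mu\lambda}_s=[v^\mu_s,v^\lambda_s]$ vanish outside $\mathcal B_\mu\cap\mathcal B_\lambda$, and they sum to $[v^\mu,v^\lambda]=0$. A nonempty intersection of boxes is connected. Hence there is a current $j^{\mu\lambda}$ on its edges with
\begin{equation}
\sum_\ell\partial_{s\ell}\,j^{\mu\lambda}_\ell=\rho^{\mu\lambda}_s .
\end{equation}
We take the solution of least norm and extend it by zero. This choice respects translations and gives $j^{\lambda\mu}=(j^{\mu\lambda})^*$. For every site $s$ and every plaquette $p$ of $\mathcal B_\lambda$ define
\begin{equation}
\begin{aligned}
\Phi^\lambda_s&=v^\lambda_s+\sum_{\ell\subset\mathcal B_\lambda}\partial_{s\ell}E^\lambda_\ell-\frac12\sum_{\mu,\ell}|\partial_{s\ell}|\,j^{\mu\lambda}_\ell F^\mu_\ell,\\
\Psi^\lambda_p&=\sum_{\ell\subset p}\pm F^\lambda_\ell .
\end{aligned}
\end{equation}
Here $v^\lambda_s=0$ on odd sites, and the signs follow a circulation around $p$. The state $\Phi_s^\lambda$ lives on $s$ if $s$ is even, and on the neighbors of $s$ if $s$ is odd. The state $\Psi^\lambda_p$ lives on the two even corners of $p$. All these states are local, and they are finite in number up to translation.

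\emph{Orthogonality.} We have $[\Psi,\Psi']=0$ because plaquette states contain only $F$ orbitals, and $[\Phi,\Psi]=0$ because a closed loop has no boundary. Finally,
\begin{equation}
[\Phi^\mu_s,\Phi^\lambda_{s'}]=\delta_{ss'}\rho^{\mu\lambda}_s-\frac12\sum_\ell j^{\mu\lambda}_\ell\big(\partial_{s\ell}|\partial_{s'\ell}|+|\partial_{s\ell}|\partial_{s'\ell}\big).
\end{equation}
For $s=s'$ the second term cancels the first. For $s\neq s'$ the bracket vanishes, since the two ends of an edge have opposite signs.

\emph{Dimension.} Fix $\br$. For coefficients $y^\alpha_s$ on $\mathcal B$, write the Bloch vector of $\sum y^\alpha_s\Phi^{(\alpha,0)}_s$ as $v(y)+E(y)+F(y)$, separating the original, $E$ and $F$ orbitals. Up to one Bloch phase for each edge, $E(y)$ is the lattice gradient of $y$. It vanishes only if each $y^\alpha$ is constant, and then $v(y)=\sum_\alpha y^\alpha v^\alpha(\br)$.

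For $0\le\tau\le1$ let $L_\tau(\br)$ be spanned by the plaquette vectors and by
\begin{equation}\label{hom}
\begin{aligned}
&\tau v(y)+E(y)+\tau^2F(y),&&\textstyle\sum_sy^\alpha_s=0,\\
&v(y)+\tau F(y),&&y^\alpha\ \text{constant}.
\end{aligned}
\end{equation}
The space $L_1$ is the span of the local states. Let the box have $N_s$ sites. The first line supplies $n(N_s-1)$ vectors with independent $E$ parts. The second supplies $n$ vectors with no $E$ part and independent parts in the original orbitals. The plaquettes generate all loops of the box, so they supply $n(N_\ell-N_s+1)$ independent vectors in the $F$ orbitals alone. Hence $\dim L_\tau=n(1+N_\ell)$ for all $\tau$ and $\br$, and $L_\tau$ is continuous in both. In particular $L_1$ is Lagrangian.

\emph{Winding number.} For $\tau>0$, $L_\tau$ is the image of $L_1$ under the map $E\to E/\tau$, $F\to\tau F$, which preserves the form. So $L_\tau$ is Lagrangian, also at $\tau=0$ by continuity, and $\nu[L_1]=\nu[L_0]$.

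At $\tau=0$ the family splits as $L(\br)\oplus D(\br)L_c$. Here $L_c$ is the constant Lagrangian of gradients in $E$ and loops in $F$, and $D$ multiplies both orbitals of each edge by the Bloch phase of that edge. The unitary matrix of the second summand is $DU_cD^\dagger$ with $U_c$ constant, and its winding number is $\nu[D]+\nu[D^\dagger]=0$. Thus $\nu[L_1]=\nu[L]$, which proves the lemma.

\end{document}
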